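\documentclass[reqno]{amsart}
\usepackage{amssymb,slashed}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\slashed D}
\newcommand{\e}{\varepsilon}
\newcommand{\Rea}{\operatorname{Re}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Super-Liouville equations without a bound on the spinor energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The blow-up theory of super-Liouville equations has been developed under two hypotheses, a bound on the area and a bound on the $L^4$ norm of the spinor. We show that the area bound alone gives the Brezis--Merle alternative, the sharp lower bound for the blow-up values, an energy identity for the area, and a classification of isolated singularities. A singularity of finite area is removable if and only if its Pohozaev constant vanishes and the spinor is square integrable, and the exponent $2$ is optimal. If the spinors are bounded in $L^1$, the blow-up values are quantized, with no boundary condition. If nothing is assumed about the spinors, quantization fails. Conical singularities of every order $\alpha>-1$ are allowed.
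\end{abstract}
\maketitle

\section{Introduction}

In conformally invariant problems in dimension two, compactness is lost through concentration, and the analysis begins with a bound on the quantity that concentrates. For the Liouville equation this quantity is the area. Under an area bound, Brezis and Merle \cite{BM} proved that blow-up forces concentration at finitely many points, and Li and Shafrir \cite{LS} proved that the mass at each point is quantized. Conical singularities were treated in \cite{BT,Ta}. When the Liouville field is coupled to a second field, it is natural to assume a second bound. In this paper we determine, for the super-Liouville equations, which parts of the local theory need that assumption.

These equations were introduced by Jost, Wang and Zhou \cite{JWZ}. They couple a function $u$ to a spinor $\Psi$ on a spin surface. We study the local form near a conical point given by Jost, Zhou and Zhu \cite{JZZ},
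\begin{equation}\label{sys}
\left\{\begin{aligned}
-\Delta u&=2V^2|x|^{2\alpha}e^{2u}-W|x|^{\alpha}e^{u}|\Psi|^2,\\
\D\Psi&=-W|x|^{\alpha}e^{u}\Psi .
\end{aligned}\right.
\end{equation}
Here $\Psi$ takes values in $\C^2$, $\D$ is the Euclidean Dirac operator, and
\begin{equation}\label{coef}
\alpha>-1,\qquad 0<a\le V,W\le b,\qquad |\nabla V|,|\nabla W|\le b .
\end{equation}
A \emph{solution} is a continuous pair that satisfies \eqref{sys} in the sense of distributions. Throughout we write
\[
q=W|x|^\alpha e^u,\qquad A=2V^2|x|^{2\alpha}e^{2u},\qquad P=q|\Psi|^2,
\]
so that $-\Delta u=A-P$ and $\D\Psi=-q\Psi$. The \emph{area} is $\int|x|^{2\alpha}e^{2u}$ and the \emph{spinor energy} is $\int|\Psi|^4$.

Assuming that both are bounded, and extending \cite{JWZ,JWZZ}, Jost, Zhou and Zhu proved a Brezis--Merle alternative and an energy identity for the spinor. They computed the blow-up value when $u$ has bounded oscillation on a circle around the blow-up point \cite[Theorems 1.1--1.4 and Section 10]{JZZ}. Their main tool is the theorem that an isolated singularity with finite area and finite spinor energy is removable exactly when its Pohozaev constant vanishes \cite[Theorem 4.2]{JZZ}. Boundary problems were studied later in \cite{JZZ2,LZ}. Liu and Wei \cite{LW} added a spinorial Yamabe term and obtained an energy identity for the area on closed surfaces. All of these blow-up results assume a bound on the spinor energy.

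On a closed surface, integration of the first equation bounds $\int P$ by the area, and such a bound helps to control the spinor; see \cite{JMW}. For the opposite sign of the coupling, Han and Zhou \cite{HZ} proved a priori estimates for the spinor on closed surfaces. These arguments are global. Our starting point is that $\int P$ is bounded by the area \emph{locally}, with no information at the boundary.

Let $(u_n,\Psi_n)$ solve \eqref{sys} in $B_r=B_r(0)$ with data $(\alpha_n,V_n,W_n)$ satisfying \eqref{coef} for fixed $a,b$. We assume only that
\begin{equation}\label{area}
\alpha_n\to\alpha>-1,\qquad \int_{B_r}|x|^{2\alpha_n}e^{2u_n}dx\le\Lambda .
\end{equation}
The blow-up set $\Sigma$ consists of the points $p$ such that $u_n(y_n)\to+\infty$ for some $y_n\to p$. Put $\alpha(0)=\alpha$ and $\alpha(p)=0$ for $p\ne0$. Our first result removes the spinor hypothesis from the concentration-compactness theorem.

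\begin{thm}\label{T1}
Under \eqref{area}, the functions $P_n$ are bounded in $L^1_{loc}(B_r)$, and a subsequence satisfies one of the following.
\begin{enumerate}
\item[(i)] Both $u_n$ and $\Psi_n$ are bounded in $L^\infty_{loc}(B_r)$.
\item[(ii)] $u_n\to-\infty$ locally uniformly in $B_r$.
\item[(iii)] $\Sigma$ is finite and nonempty, $u_n\to-\infty$ locally uniformly in $B_r\setminus\Sigma$, and
\[
(A_n-P_n)\,dx\rightharpoonup\sum_{p\in\Sigma}m(p)\delta_p-\omega\,dx,
\qquad m(p)\ge4\pi\min\{1,1+\alpha(p)\},
\]
for some $0\le\omega\in L^1_{loc}(B_r)$.
\end{enumerate}
\end{thm}

We call $m(p)$ the \emph{blow-up value}. A \emph{bubble of order $\alpha$} is a solution of \eqref{sys} on $\R^2$ with constant $V,W$ and finite area. Its spinor energy may be infinite. No area is lost between the bubbles.

\begin{thm}\label{T2}
In case \textup{(iii)}, let $p\in\Sigma$. Along a subsequence, rescalings of $(u_n,\Psi_n)$ near $p$ converge to finitely many bubbles $(u^j,\Psi^j)$, $1\le j\le L$, such that
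\[
\lim_{\delta\to0}\lim_{n\to\infty}\int_{B_\delta(p)}A_n\,dx=\sum_{j=1}^L\int_{\R^2}A^j\,dx .
\]
Each bubble has order $0$ or $\alpha(p)$, and at most one has nonzero order.
\end{thm}

A weak bound on the spinors gives a quantization theorem of Li--Shafrir type. It needs no assumption on the oscillation of $u_n$. We write $\N=\{1,2,\dots\}$.

\begin{thm}\label{T3}
Suppose in addition that $\Psi_n$ is bounded in $L^1$ near $p$. Then $\Psi_n$ is bounded in $L^4$ near $p$, $\omega=0$ near $p$, the bubbles extend conformally to $S^2$, and
\[
\lim_{\delta\to0}\limsup_{n\to\infty}\int_{B_\delta(p)}|\Psi_n|^4dx=\sum_{j=1}^L\int_{\R^2}|\Psi^j|^4dx .
\]
Moreover,
\begin{equation}\label{quant}
m(p)\in4\pi\N\ \cup\ \big(4\pi\alpha(p)+4\pi\N\big).
\end{equation}
\end{thm}

The list \eqref{quant} is exact, and the additional hypothesis cannot be omitted.

\begin{thm}\label{T4}
Let $V_n=W_n=1$ and $\alpha_n=\alpha$.
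\begin{enumerate}
\item[(a)] For each $\alpha>-1$, every number in $4\pi\N\cup(4\pi\alpha+4\pi\N)$ is the value $m(0)$ of a sequence satisfying \eqref{area} with $\Psi_n=0$.
\item[(b)] For $\alpha=0$, every sufficiently large real number is the value $m(0)$ of a sequence satisfying \eqref{area} in which each $u_n$ is radial.
\end{enumerate}
\end{thm}

\begin{rem}
Part (a) concerns the Liouville equation and is a variant of the examples of Chen \cite{Ch}. It shows that the lower bound in Theorem \ref{T1} is sharp. It also shows that for $\alpha>0$ the bound $m(0)\ge4\pi(1+\alpha)$ stated in \cite[Theorem 1.3]{JZZ} needs a further hypothesis, such as bounded oscillation. Our proofs do not rely on the results of \cite{JZZ}.
\end{rem}

As in \cite{JZZ}, the blow-up analysis depends on a description of isolated singularities by the Pohozaev constant $C(u,\Psi)$, which we recall in Definition \ref{dfC}.

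\begin{thm}\label{T5}
Let $(u,\Psi)$ be a solution in $B_r\setminus\{0\}$ with finite area. Then $P$ is integrable near $0$, so that $C(u,\Psi)$ is defined. There is a number $\gamma<2\pi(1+\alpha)$ for which one of the following holds.
\begin{enumerate}
\item[(a)] $\Psi$ and $u+\frac{\gamma}{2\pi}\log|x|$ extend continuously to $0$, and $C(u,\Psi)=\gamma^2/4\pi$.
\item[(b)] For some $k\in\N$, $|x|^k|\Psi|$ has a finite positive limit at $0$, and $\gamma\le2\pi(2+\alpha-2k)$. If this inequality is strict, $u+\frac{\gamma}{2\pi}\log|x|$ is bounded near $0$. Otherwise
\[
u=-\frac{\gamma}{2\pi}\log|x|-2\log\log\frac1{|x|}+O(1).
\]
\end{enumerate}
The singularity is removable if and only if $C(u,\Psi)=0$ and $\Psi\in L^2$ near $0$.
\end{thm}

Thus the spinor never has an essential singularity. The space $L^2$ cannot be replaced by $\bigcap_{\ell<2}L^\ell$; see Remark \ref{sharp}.

The reason for these results is the inequality
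\[
\Delta\log\big(e^u|\Psi|^2\big)\ge P-A-q^2 .
\]
It says that the metric $|x|^\alpha e^u|\Psi|^2|dx|^2$ has curvature at most $-a/2$, up to an error whose integral is controlled by the area. An integral form of the Ahlfors--Schwarz lemma then bounds $\int P$ (Section \ref{S2}). Sections \ref{S3} and \ref{S4} treat singularities and bubbles. In Section \ref{S5} we estimate the necks, where the spinor may now be arbitrarily large. Theorems \ref{T1}--\ref{T3} are proved in Section \ref{S6}, and Theorem \ref{T4} in Section \ref{S7}.

\section{Estimates for the local system}\label{S2}

Put $z=x_1+ix_2$ and $\Psi=(\bar h,g)$. With the conventions of \cite{JZZ}, Clifford multiplication is $x\cdot\Psi=(zg,-\bar z\bar h)$ and the Dirac equation reads
\begin{equation}\label{CR}
2h_{\bar z}=q\bar g,\qquad 2g_{\bar z}=-q\bar h .
\end{equation}
A spinor is harmonic when $h$ and $g$ are holomorphic. By elliptic regularity, a solution satisfies $u\in W^{2,\ell/2}_{loc}$ and $\Psi\in W^{1,\ell}_{loc}$ for some $\ell>2$. Away from $0$ both belong to $W^{2,\ell}_{loc}$ for all $\ell<\infty$.

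Two operations preserve the form of \eqref{sys} and the integrals of $A$, $P$ and $|\Psi|^4$. The first is the \emph{dilation}
\[
(u,\Psi)\mapsto\big(u(\lambda x)+(1+\alpha)\log\lambda,\ \lambda^{1/2}\Psi(\lambda x)\big).
\]
For $\lambda\le1$ it preserves \eqref{coef}. The second is \emph{recentering} at a point $p\ne0$: we absorb $|x|^\alpha$ into $V$ and $W$ near $p$ and translate $p$ to $0$. This gives a system with $\alpha=0$ and new constants $a,b$. Constants denoted by $C$ may depend on $a,b,\Lambda$, and are uniform for $\alpha$ in compact subsets of $(-1,\infty)$.

The first lemma is an analytic form of the classical inequality $K\le H^2$ for the surface in $\R^3$ represented by $\Psi$; see \cite{Fr} for this representation.

\begin{lm}\label{Llog}
For every solution and every $\e>0$, we have $\Delta\log(\e+|\Psi|^2)\ge-q^2$ in the sense of distributions.
\end{lm}

\begin{proof}
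Let $U=|h|^2+|g|^2$ and $S=|h_z|^2+|g_z|^2$. Away from $0$, \eqref{CR} gives $U_z=h_z\bar h+g_z\bar g$, and then
\[
U_{z\bar z}=S+\tfrac12\big((q\bar g)_z\bar h-(q\bar h)_z\bar g\big)=S-\tfrac14q^2U .
\]
Since $|\nabla U|^2\le4SU$, we obtain
\[
\Delta\log(\e+U)\ge\frac{4S-q^2U}{\e+U}-\frac{4SU}{(\e+U)^2}\ge-q^2 .
\]
If $0$ lies in the domain, the inequality extends across it, because $\log(\e+U)\in W^{1,2}_{loc}$ and a point has zero capacity.
\end{proof}

Next we combine Ahlfors' comparison with the hyperbolic metric \cite{Ah} and Kato's inequality. For local $L^1$ estimates of a similar kind for scalar equations with absorption, see \cite{Br}.

\begin{prop}\label{Schwarz}
Let $(u,\Psi)$ be a solution in $T=\{r_1<|x|<r_2\}$, and let $0<r_1<s_1<s_2<r_2$. Then
\begin{equation}\label{Sch1}
a\int_{s_1<|x|<s_2}|x|^\alpha e^u|\Psi|^2\le\frac{4\pi}{\log(s_1/r_1)}+\frac{4\pi}{\log(r_2/s_2)}+3b^2\int_T|x|^{2\alpha}e^{2u}.
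\end{equation}
For a solution in $B_r\setminus\{0\}$ and $s<r$,
\begin{equation}\label{Sch2}
a\int_{B_s}|x|^\alpha e^u|\Psi|^2\le\frac{4\pi}{\log(r/s)}+3b^2\int_{B_r}|x|^{2\alpha}e^{2u}.
\end{equation}
\end{prop}

\begin{proof}
By exhaustion we may assume that the solution is defined near $\overline T$. Let $c=\pi/\log(r_2/r_1)$ and
\[
\varrho=\frac{2c^2}{|x|^2\sin^2(c\log(|x|/r_1))},\qquad
v=\log\big(a|x|^\alpha e^u(\e+|\Psi|^2)\big).
\]
Then $\Delta\log\varrho=\varrho$, and $\varrho\to\infty$ at $\partial T$. Since $e^v\le P+\e q$, Lemma \ref{Llog} gives $\Delta v\ge e^v-F$ with $F=A+q^2+\e q$. By Kato's inequality,
\[
\Delta(v-\log\varrho)^+\ge(e^v-\varrho)^+-F .
\]
The function $(v-\log\varrho)^+$ has compact support in $T$. Integration therefore gives $\int_T(e^v-\varrho)^+\le\int_TF$. Also
\[
\int_{s_1<|x|<s_2}\varrho=4\pi c\Big(\cot\big(c\log\tfrac{s_1}{r_1}\big)+\cot\big(c\log\tfrac{r_2}{s_2}\big)\Big).
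\]
Using $\cot t\le1/t$ on $(0,\pi)$ and letting $\e\to0$, we get \eqref{Sch1}. For \eqref{Sch2}, let $r_1\to0$ and then $s_1\to0$.
\end{proof}

By recentering, an area bound in any domain gives a bound for $P$ in $L^1_{loc}$. This controls the spinor up to a harmonic one.

\begin{lm}\label{Ldec}
Let $(u,\Psi)$ be a solution in a disc or punctured disc $\Omega$, with $\int_\Omega(A+P)\le\Lambda$. Then $\Psi=\Phi+H$, where $H$ is harmonic in $\Omega$,
\begin{equation}\label{Riesz}
|\Phi(x)|\le\frac1{2\pi}\int_\Omega\frac{q|\Psi|(y)}{|x-y|}\,dy,
\end{equation}
and, with $C$ independent of $\Omega$,
\[
\|q\Psi\|_{L^{4/3}(\Omega)}+\|\Phi\|_{L^4(\R^2)}+\int_{\R^2}\frac{|\Phi|^2}{|x|}+\int_\Omega q|H|^2\le C .
\]
\end{lm}

\begin{proof}
On any measurable subset of $\Omega$, H\"older's inequality gives
\begin{equation}\label{Hol}
\|q\Psi\|_{L^{4/3}}\le\|q\|_{L^2}^{1/2}\|P\|_{L^1}^{1/2}.
\end{equation}
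Let $\Phi$ be the convolution of $-q\Psi\mathbf 1_\Omega$ with the fundamental solution of $\D$. The Hardy--Littlewood--Sobolev and Calder\'on--Zygmund inequalities bound $\|\Phi\|_{L^4}$ and $\|\nabla\Phi\|_{L^{4/3}}$. Since $\operatorname{div}(x/|x|)=1/|x|$, we have $\int|\Phi|^2/|x|\le2\|\Phi\|_{L^4}\|\nabla\Phi\|_{L^{4/3}}$. Finally $q|H|^2\le2P+2q|\Phi|^2$.
\end{proof}

\begin{lm}\label{LHar}
Let $(u,\Psi)$ be a solution with $u\le M$ in a domain $\Omega$, and let $K\subset\Omega$ be compact. Then
\[
\sup_Ke^u|\Psi|^2\le C,\qquad \sup_Ku\le\theta\inf_Ku+C,
\]
where $\theta\in(0,1]$ and $C$ depend also on $M,K,\Omega$.
\end{lm}

\begin{proof}
Let $v=u+\log(1+|\Psi|^2)$. By Proposition \ref{Schwarz}, $|x|^\alpha e^v$ is bounded in $L^1_{loc}$. So is $v^+$, because
\begin{equation}\label{plus}
v^+\le|x|^\alpha e^v+\big|\alpha\log|x|\big| .
\end{equation}
By Lemma \ref{Llog}, $-\Delta v\le C|x|^{2\alpha}$, and the right side lies in $L^\ell_{loc}$ for some $\ell>1$. The local maximum principle bounds $v$ from above on compact sets. This proves the first estimate. Now $\Delta u$ is bounded in $L^\ell_{loc}$. On a connected neighborhood of $K$, $u$ is thus a bounded function plus a harmonic function that is bounded above. Harnack's inequality gives the second estimate.
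\end{proof}

We shall use the inequality of Brezis and Merle \cite[Theorem 1]{BM}: if $-\Delta v=f$ in a disc $B$, $v=0$ on $\partial B$, and $\ell\|f\|_{L^1}\le4\pi-\delta$, then $\int_Be^{\ell|v|}\le C(\delta,B)$. It implies that the logarithmic potential $v$ of a fixed function in $L^1(B)$ satisfies $e^{|v|}\in L^\ell(B)$ for all $\ell<\infty$.

A sequence of solutions is \emph{admissible} in a domain $\Omega$ if it satisfies \eqref{coef} and \eqref{area} there for some $a,b,\Lambda$. For $\Omega=\R^2$ we allow the solutions to be defined on discs exhausting the plane. Set
\[
\e_0=\pi\min\{1,1+\alpha\}.
\]

\begin{lm}\label{Lalt}
An admissible sequence has a subsequence with the following properties. The coefficients converge locally uniformly, $A_ndx\rightharpoonup\mu_A$ and $P_ndx\rightharpoonup\mu_P$. The set $\Sigma$ is the set of atoms of $\mu_A$, and each atom has mass at least $2\e_0$. The measure $\mu_P$ is absolutely continuous in $\Omega\setminus\Sigma$. Finally, locally uniformly in $\Omega\setminus\Sigma$,
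\begin{enumerate}
\item[(I)] either $(u_n,\Psi_n)$ converges to a solution, with $C^1$ convergence away from $0$,
\item[(II)] or $u_n\to-\infty$.
\end{enumerate}
\end{lm}

\begin{proof}
The limits exist by \eqref{coef}, \eqref{area} and Proposition \ref{Schwarz}. Suppose $\mu_A(\{p\})<2\e_0$. Choose a disc $B$ centered at $p$ with $\int_BA_n\le c<2\e_0$ for large $n$, and solve $-\Delta v_n=A_n$ in $B$ with zero boundary values. Then $v_n\ge0$, and $e^{2v_n}$ is bounded in $L^\ell$ for $\ell<2\pi/c$. The function $u_n-v_n$ is subharmonic, and its positive part is bounded in $L^1$ by \eqref{plus} applied to $u_n$. Hence $A_n\le C|x|^{2\alpha_n}e^{2v_n}$ near $p$. Since $c/2\pi+\max\{0,-\alpha\}<1$, H\"older's inequality bounds $A_n$ near $p$ in $L^{\ell'}$ for some $\ell'>1$. As $-\Delta u_n\le A_n$, the functions $u_n$ are bounded above near $p$. So $p\notin\Sigma$ and $p$ is not an atom.

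Conversely, at an atom the supremum of $u_n$ over every neighborhood tends to $+\infty$, so atoms lie in $\Sigma$. The other statements follow from Lemma \ref{LHar} on the connected set $\Omega\setminus\Sigma$ and elliptic estimates. In particular, where $u_n$ is locally bounded, so is $\Psi_n$.
\end{proof}

From now on admissible sequences are assumed to have these properties, and we put $m(p)=\mu_A(\{p\})-\mu_P(\{p\})$.

\section{The Pohozaev constant and isolated singularities}\label{S3}

Let $(u,\Psi)$ be a solution in $B_r\setminus\{0\}$ with finite area. By \eqref{Sch2}, $P$ is integrable near $0$. Hence \cite[Definition 4.1]{JZZ} makes sense with no assumption on $\Psi$.

\begin{df}\label{dfC}
With $0<R<r$ and $\nu$ the outer normal, the \emph{Pohozaev constant} is
\begin{align*}
C(u,\Psi)={}&R\int_{\partial B_R}\Big(|\partial_\nu u|^2-\frac12|\nabla u|^2+\frac A2\Big)d\sigma
-\Rea\int_{\partial B_R}\langle\partial_\nu\Psi,x\cdot\Psi\rangle\,d\sigma\\
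&-(1+\alpha)\int_{B_R}(A-P)\,dx-\int_{B_R}x\cdot(A\nabla\log V-P\nabla\log W)\,dx .
\end{align*}
\end{df}

It is convenient to use cylindrical coordinates $z=e^{t+i\vartheta}$. Put
\[
w=u+(1+\alpha)t,\quad Q=|x|q=We^w,\quad N=|x||\Psi|^2,\quad(\hat h,\hat g)=z^{1/2}(h,g).
\]
The functions $\hat h,\hat g$ are antiperiodic in $\vartheta$, and
\begin{equation}\label{cyl}
\hat h_t+i\hat h_\vartheta=Q\bar{\hat g},\qquad
\hat g_t+i\hat g_\vartheta=-Q\bar{\hat h},\qquad
w_{tt}+w_{\vartheta\vartheta}=QN-2V^2e^{2w}.
\end{equation}
The spinor integral in Definition \ref{dfC} is
\[
I=\Rea\int_0^{2\pi}(\hat g\hat h_t-\hat h\hat g_t)\,d\vartheta
=\int_0^{2\pi}QN\,d\vartheta-2\Rea\int_0^{2\pi}i\hat g\hat h_\vartheta\,d\vartheta .
\]
By \eqref{cyl}, the $t$-derivative of the last term, with its sign, is
\[
-2\Rea\int_0^{2\pi}i(\hat g_t\hat h_\vartheta-\hat g_\vartheta\hat h_t)\,d\vartheta=-\int_0^{2\pi}QN_t\,d\vartheta .
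\]
Thus $I'=\int Q_tN\,d\vartheta$. Define
\[
\Pi(e^t)=\int_0^{2\pi}\Big(\frac12(w_t^2-w_\vartheta^2)+V^2e^{2w}\Big)d\vartheta-I(t).
\]
Multiplying the last equation of \eqref{cyl} by $w_t$, we get the Pohozaev identity
\begin{equation}\label{Poh}
\Pi(R_2)-\Pi(R_1)=\int_{B_{R_2}\setminus B_{R_1}}x\cdot(A\nabla\log V-P\nabla\log W)\,dx .
\end{equation}
In particular $\Pi(0)=\lim_{R\to0}\Pi(R)$ exists. The number
\begin{equation}\label{gamma}
\gamma=-\int_{\partial B_R}\partial_\nu u\,d\sigma-\int_{B_R}(A-P)\,dx
\end{equation}
does not depend on $R$. Substituting $w_t=u_t+1+\alpha$ in $\Pi$, we find
\begin{equation}\label{CPi}
C(u,\Psi)=\Pi(0)-\pi(1+\alpha)^2+(1+\alpha)\gamma .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T5}]
Let $B=B_s$, with $s<\min\{r,\frac12\}$ chosen so that $\|q\|_{L^2(B)}$ is small. In $B$ put
\[
v_1=\frac1{2\pi}\int_B\log\frac1{|x-y|}A(y)\,dy\ge0,\qquad
v_2=-\frac1{2\pi}\int_B\log\frac1{|x-y|}P(y)\,dy\le0,
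\]
and $v=v_1+v_2$. The functions $e^{|v_i|}$ lie in every $L^\ell$, $\ell<\infty$. The function $u-v$ is harmonic in $B\setminus\{0\}$. Since the area is finite, its positive part lies in every $L^\ell$, and hence is $O(|x|^{-1/2})$ by the mean value inequality. The circular means of $u-v$ are $O(|\log|x||)$, so those of $|u-v|$ are $O(|x|^{-1/2})$. The Fourier expansion of $u-v$ therefore has no negative powers, and
\begin{equation}\label{rep}
u=-\frac\gamma{2\pi}\log|x|+v+v_0,\qquad q\asymp|x|^\beta e^v,\qquad\beta=\alpha-\frac\gamma{2\pi}.
\end{equation}
Here $v_0$ is bounded and harmonic in $B$, $\gamma$ is given by \eqref{gamma}, and $\asymp$ means that the ratio lies between two positive constants.

\medskip\noindent\textbf{Step 1: $\beta>-1$.}
Suppose $\beta\le-1$, and write $\Psi=\Phi+H$ in $B\setminus\{0\}$ as in Lemma \ref{Ldec}. Then
\[
\int_B\big(|x|^{-1}|H|^2\big)^{3/4}\le C\Big(\int_Bq|H|^2\Big)^{3/4}\Big(\int_Be^{-3v}\Big)^{1/4}<\infty .
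\]
The mean value inequality gives $|H|\le C|x|^{-5/6}$, so $H$ extends across $0$. It is also bounded near $\partial B$, since $\Psi$ and $\Phi$ are. In particular $\Psi\in L^4(B)$.

Write $\Phi=\mathcal T\Psi$, where $\mathcal T$ is multiplication by $-q$ followed by convolution with the fundamental solution. By the Hardy--Littlewood--Sobolev inequality, $\mathcal T$ has norm at most $C\|q\|_{L^2(B)}<1$ on both $L^4(B)$ and $L^8(B)$. Hence $\Psi=\sum_{j\ge0}\mathcal T^jH\in L^8(B)$. Then $P\in L^{4/3}$ and $v_2$ is bounded. Now \eqref{rep} gives $q\ge c/|x|$, contrary to $q\in L^2$. So $\beta>-1$, that is, $\gamma<2\pi(1+\alpha)$.

It follows that $q\in L^\ell(B)$ for some $\ell>2$, and that $v_1\in W^{2,\ell/2}$ is continuous.

\medskip\noindent\textbf{Step 2: the spinor has at most a pole.}
We use the argument of Carleman's similarity principle. By \eqref{CR}, the column vector $\psi=(h,g)$ satisfies $\psi_{\bar z}=\mathsf M\psi$, where $\mathsf M=\psi_{\bar z}\psi^*/|\psi|^2$, with $\mathsf M=0$ at the zeros of $\psi$. We have $|\mathsf M|\le q/2\in L^\ell$. On a small disc about $0$, with Cauchy transform $\mathcal C$, the equation $G=\mathrm{Id}+\mathcal C(\mathsf MG)$ can be solved by contraction in $C^0$. The solution is an invertible matrix function in $W^{1,\ell}$ with $G_{\bar z}=\mathsf MG$. Thus $F=G^{-1}\psi$ is holomorphic in the punctured disc. Moreover,
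\[
\int|x|^{\beta/2}|F|\le C\Big(\int P\Big)^{1/2}\Big(\int e^{-v}\Big)^{1/2}<\infty .
\]
So $F$ grows at most like a power of $1/|x|$, and is meromorphic at $0$.

\medskip\noindent\textbf{Step 3: $F$ is holomorphic at $0$.}
Then $\Psi\in W^{1,\ell}$, $P\in L^\ell$, and $v\in W^{2,\ell/2}\subset C^0\cap W^{1,2}$. By integrability, there are radii $R\to0$ along which
\[
R\int_{\partial B_R}\big(|\nabla v|^2+A+|\nabla\Psi|\big)d\sigma\to0 .
\]
Evaluating $\Pi$ at these radii and using \eqref{rep}, we get
\begin{equation}\label{Pi0}
\Pi(0)=\pi\Big(1+\alpha-\frac\gamma{2\pi}\Big)^2 .
\end{equation}
By \eqref{CPi}, $C(u,\Psi)=\gamma^2/4\pi$. This is case (a). If $\gamma=0$, the pair is continuous and solves \eqref{sys} across $0$.

\medskip\noindent\textbf{Step 4: $F$ has a pole of order $k$.}
Then $|x|^k|\Psi|$ has a finite positive limit, and $P\asymp|x|^{\beta-2k}e^{v_2}$ near $0$. Since $P\in L^1$ and $e^{-v_2}$ lies in every $L^\ell$, H\"older's inequality forces $\beta-2k\ge-2$. This is the inequality in (b). If it is strict, $P$ is integrable to a power greater than $1$, and $v_2$ is bounded.

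In the case of equality, $P\le C|x|^{-2}$. Splitting the potential at $|y-x|=|x|/2$ gives $|\nabla v_2|\le C/|x|$. So on the circle $|x|=e^{-\tau}$, the function $v_2$ differs from its mean $y(\tau)$ by $O(1)$. We have
\[
y''\asymp e^y,\qquad y'=-\frac1{2\pi}\int_{B_{e^{-\tau}}}P<0,\qquad y'\to0 .
\]
As $e^y$ is integrable and decreasing, $y\to-\infty$. Multiplying by $y'$ and integrating to $\infty$ gives $(y')^2\asymp e^y$. Hence $(e^{-y/2})'\asymp1$ and $y=-2\log\tau+O(1)$. This proves (b).

In case (b), $\Psi\notin L^2$. The removability criterion now follows from Step 3.
\end{proof}

Following \cite{JZZ}, we apply the Pohozaev identity to limits of regular solutions.

\begin{lm}\label{Lrem}
Suppose an admissible sequence satisfies alternative \textup{(I)} of Lemma \ref{Lalt}, and let $p\in\Sigma$. Then $m(p)=0$, and the limit extends across $p$ as a solution.
\end{lm}

\begin{proof}
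We may assume $p=0$. Write $\Psi_n=\Phi_n+H_n$ on a small disc about $0$. The spinors $H_n$ are bounded in $L^4$ on an annulus. Hence they are bounded on a circle, and by the maximum principle inside it. So the limit $(u,\Psi)$ has $\Psi\in L^4$ near $0$ and falls under Theorem \ref{T5}(a). Passing to the limit in $-\int_{\partial B_R}\partial_\nu u_n=\int_{B_R}(A_n-P_n)$ gives $\gamma=m(0)$.

By \eqref{Poh} and \eqref{Pi0}, $|\Pi_n(R)-\pi(1+\alpha_n)^2|\le CR$. Letting $n\to\infty$ and then $R\to0$, we obtain $(1+\alpha-\gamma/2\pi)^2=(1+\alpha)^2$. Since $\gamma<2\pi(1+\alpha)$, we conclude that $\gamma=0$.
\end{proof}

\section{Bubbles of finite area}\label{S4}

For a bubble put $d=\int_{\R^2}(A-P)\,dx$. The first case below is the one found in \cite{JWZ} and \cite[Section 5]{JZZ}. Section \ref{S7} shows that the second also occurs.

\begin{prop}\label{Pbub}
A bubble of order $\alpha$ has $P\in L^1(\R^2)$ and satisfies one of the following.
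\begin{enumerate}
\item[(a)] $\Psi\in L^4(\R^2)$, the bubble extends conformally to $S^2$ with order $\alpha$ at infinity, and $d=4\pi(1+\alpha)$.
\item[(b)] $|\Psi|\asymp|x|^{k-1}$ at infinity for some $k\in\N$, and $d\ge2\pi(2k+\alpha)$.
\end{enumerate}
In both cases $\int_{\R^2}A\ge d\ge4\e_0$.
\end{prop}

\begin{proof}
By \eqref{CR}, the inversion
\[
u^*(z)=u(-1/z)-2(1+\alpha)\log|z|,\qquad(h^*,g^*)(z)=z^{-1}(h,g)(-1/z)
\]
is a solution of the same system in $\R^2\setminus\{0\}$. It preserves the integrals of $A$, $P$ and $|\Psi|^4$. Theorem \ref{T5} applies to it at $0$. Thus $P\in L^1(\R^2)$, and comparison of the fluxes gives $d=4\pi(1+\alpha)-\gamma^*$. Case (b) of that theorem gives (b).

In cylindrical coordinates the inversion is $(t,\vartheta)\mapsto(-t,\pi-\vartheta)$, together with multiplication of $(\hat h,\hat g)$ by $\pm i$. Hence $\Pi^*(R)=\Pi(1/R)$, which equals $\pi(1+\alpha)^2$ by \eqref{Poh} and \eqref{Pi0}. In case (a) of Theorem \ref{T5}, \eqref{Pi0} then forces $\gamma^*=0$, which gives (a). The last assertion holds because $2\pi(2+\alpha)\ge4\e_0$.
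\end{proof}

\section{Energy on neck domains}\label{S5}

We divide a neck into two parts according to the size of the harmonic part of the spinor. Where it is large, the bound on $\int P$ makes $e^u$ decay. Where it is small, the circular mean of $u$ is almost concave in $\log|x|$. The use of Harnack's inequality on annuli goes back to \cite{LS}.

\begin{prop}\label{Pneck}
Let $(u,\Psi)$ be a solution in $B_1$ with $\int_{B_1}(A+P)\le\Lambda$. Let $0<\e<e^{-10}$, $0<r_1<\e^2r_2$ and $r_2\le\frac12$, and put
\[
T_j=\{\e^{-j/2}r_1\le|x|\le\e^{j/2}r_2\},\qquad j=0,1,2 .
\]
If $Q=|x|q\le\e$ on $T_0$, then
\[
\int_{T_2}(A+P)\le\frac C{|\log\e|},\qquad
\|\Psi\|_{L^4(T_2)}\le C\sqrt\e\,\big(1+\|\Psi\|_{L^4(B_1)}\big).
\]
\end{prop}

\begin{proof}
Let $\mathcal I$ be the interval of those $t$ with $\partial B_{e^t}\subset T_1$. Put
\[
Z_t=\{e^{t-1}\le|x|\le e^{t+1}\},\quad
f_A(t)=e^t\!\int_{\partial B_{e^t}}A\,d\sigma,\quad
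f_P(t)=e^t\!\int_{\partial B_{e^t}}P\,d\sigma .
\]
For $t\in\mathcal I$, dilate by $e^t$ and apply Lemma \ref{LHar} in $\{e^{-2}<|x|<e^2\}$. This gives $\sup_{Z_t}Q\le C(\inf_{Z_t}Q)^\theta$. Since $f_A\le C\sup_{Z_t}Q^2$, we get
\begin{equation}\label{fA}
f_A(t)\le C\e\big(\inf_{Z_t}Q\big)^\theta .
\end{equation}
Write $\Psi=\Phi+H$ in $B_1$ and set $M(t)=e^t\max_{|x|=e^t}|H|^2$. By the maximum principle, $e^{-t}M(t)$ is nondecreasing. So $\mathcal I$ is the union of two intervals $\mathcal I_-=\{M\le1\}$ and $\mathcal I_+=\{M>1\}$, one of which may be empty.

\medskip\noindent\textbf{Step 1: the interval $\mathcal I_+$.}
If $\tau$ is its left endpoint, the mean value inequality and Lemma \ref{Ldec} give
\[
e^{t-\tau}\le M(t)\le C\int_{Z_t}\frac{|H|^2}{|x|}\le\frac C{\inf_{Z_t}Q}\int_{B_1}q|H|^2\le\frac C{\inf_{Z_t}Q}.
\]
By \eqref{fA}, $f_A(t)\le C\e e^{-\theta(t-\tau)}$, so $\int_{\mathcal I_+}f_A\le C\e$.

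\medskip\noindent\textbf{Step 2: the interval $\mathcal I_-$.}
Write $\mathcal I_-=[\tau_0,\tau]$. There $M(t)\le e^{t-\tau}$, and hence
\[
\eta:=\int_{\mathcal I_-}f_P\le2\e\Big(\int_{\R^2}\frac{|\Phi|^2}{|x|}+2\pi\int_{\mathcal I_-}M\,dt\Big)\le C\e .
\]
Let $y(t)$ be the circular mean of $w$. Then $y\le C$, $2\pi y''=f_P-f_A$, and $f_A\le C\e e^{\theta y}$ by \eqref{fA}. The function $\chi(t)=2\pi y'(t)-\int_{\tau_0}^tf_P$ satisfies
\[
\chi'=-f_A\le0,\qquad|\chi-2\pi y'|\le\eta .
\]
On the interval where $|\chi|\le\eta+\sqrt\e$, the integral of $f_A$ is at most $2(\eta+\sqrt\e)$. The complement consists of at most two intervals. On each of them $y'$ has constant sign and $2\pi|y'|\ge\sqrt\e$, so
\[
\int f_A\,dt\le C\sqrt\e\int e^{\theta y}|y'|\,dt\le C\sqrt\e .
\]
Together with Step 1, this gives $\int_{T_1}A\le C\sqrt\e$. Applying \eqref{Sch1} to $T_2\subset T_1$ proves the first estimate.

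\medskip\noindent\textbf{Step 3: the spinor.}
Let $K=1+\|\Psi\|_{L^4(B_1)}$. Then $|H|\le CK$ in $B_{1/2}$, so $\|H\|_{L^4(T_2)}\le C\sqrt\e K$. Also $\int_{T_0}P\le\e\int_{T_0}|\Psi|^2/|x|\le C\e K^2$, and \eqref{Hol} gives $\|q\Psi\|_{L^{4/3}(T_0)}\le C\sqrt\e K$. The part of \eqref{Riesz} coming from $T_0$ thus has $L^4$ norm at most $C\sqrt\e K$. For $x\in T_2$, H\"older's inequality bounds the parts coming from $|y|<r_1$ and $|y|>r_2$ by $Cr_1^{1/2}/|x|$ and $Cr_2^{-1/2}$. Both have $L^4(T_2)$ norm at most $C\sqrt\e$.
\end{proof}

\section{Energy identities and blow-up values}\label{S6}

We prove the energy identities and the lower bound together, by induction on the concentrated area. The scale is chosen as in the construction of bubble trees for harmonic maps \cite{Pa}. When $\Psi_n$ is bounded in $L^4$, we pass to a subsequence with $|\Psi_n|^4dx\rightharpoonup\mu_\Psi$.

\begin{prop}\label{Pmain}
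Let $(u_n,\Psi_n)$ be admissible in $B_2$ with $\Sigma=\{0\}$. Along a subsequence, rescalings converge to bubbles $(u^j,\Psi^j)$, $1\le j\le L$, of order $0$ or $\alpha$, at most one of them of nonzero order, such that:
\begin{enumerate}
\item[(a)] $\mu_A(\{0\})=\sum_j\int_{\R^2}A^j$;
\item[(b)] $m(0)\ge4\e_0$;
\item[(c)] if $\Psi_n$ is bounded in $L^4$, then $\mu_\Psi(\{0\})=\sum_j\int_{\R^2}|\Psi^j|^4$ and $m(0)=\sum_jd^j$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $E=\mu_A(\{0\})$. We treat first the sequences with $\alpha_n\equiv0$, and then the general ones. Each time we use induction on the integer part of $E/\e_0$, for all values of $a,b,\Lambda$ at once. By Lemma \ref{Lalt}, the statement is vacuous when $E<2\e_0$.

\medskip\noindent\textbf{Choice of scale.}
Let $B_{\lambda_n}(x_n)\subset B_1$ be a disc of least radius on which $\int A_n\ge E-\e_0$; then equality holds. If $\alpha_n\equiv0$ we allow all centers, and in the general case we require $x_n=0$. We have $\lambda_n\to0$, and $x_n\to0$ because $0$ is the only atom of $\mu_A$. Translating by $x_n$ does not change the limit measures, so we assume $x_n=0$.

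Let $(\tilde u_n,\tilde\Psi_n)$ be the dilation by $\lambda_n$. It is admissible in $\R^2$. Denote its limit measures by $\tilde\mu_A,\tilde\mu_P,\tilde\mu_\Psi$, its blow-up set by $S$, and its blow-up values by $\tilde m$. By the choice of the disc, $\tilde\mu_A(\{0\})\le E-\e_0$. If $\alpha_n\equiv0$, minimality gives the same bound at every point. In the general case, a point $y\ne0$ has order zero after recentering. Therefore \emph{the proposition is already known at every point of $S$.}

\medskip\noindent\textbf{Claim.}
\emph{For each $\e>0$ there are $R,\delta>0$ such that $|x|q_n\le\e$ on $\{R\lambda_n\le|x|\le\delta\}$ for all large $n$.}

Otherwise, along a subsequence, there are points $y_n$ with $s_n=|y_n|\to0$, $s_n/\lambda_n\to\infty$ and $s_nq_n(y_n)>\e$. Dilate by $s_n$. For every $R>1$, the integral of the dilated $A_n$ over $\{1/R<|x|<R\}$ is at most
\[
\int_{B_{Rs_n}}A_n-\int_{B_{\lambda_n}}A_n\le\e_0+o(1).
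\]
By Lemma \ref{Lalt} there is no blow-up point other than $0$. The points $y_n/s_n$ exclude alternative (II). By Lemma \ref{Lrem}, the limit is a bubble of order $\alpha$, and it has $\int A\le\e_0$. This contradicts Proposition \ref{Pbub} and proves the claim.

\medskip
The claim and Proposition \ref{Pneck} give, as $\e\to0$,
\begin{equation}\label{noneck}
\mu_A(\{0\})=\tilde\mu_A(\R^2),\qquad
\mu_P(\{0\})=\tilde\mu_P(\R^2),\qquad
\mu_\Psi(\{0\})=\tilde\mu_\Psi(\R^2),
\end{equation}
the last under the hypothesis of (c). We now consider the two alternatives of Lemma \ref{Lalt} for $(\tilde u_n,\tilde\Psi_n)$.

\medskip\noindent\textbf{Case I: the sequence converges in $\R^2\setminus S$.}
A point $y\in S$ would have $\tilde m(y)=0$ by Lemma \ref{Lrem} and $\tilde m(y)>0$ by (b). So $S=\emptyset$, and the limit is a bubble of order $\alpha$. With $L=1$, all assertions follow from \eqref{noneck} and Proposition \ref{Pbub}.

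\medskip\noindent\textbf{Case II: $\tilde u_n\to-\infty$ in $\R^2\setminus S$.}
Now $\tilde\mu_A$ is carried by $S$, so $S\ne\emptyset$. We take all the bubbles belonging to the points of $S$. Only $y=0$ can contribute one of nonzero order. Then (a) follows from \eqref{noneck}. If $\tilde\mu_P$ is also carried by $S$, then
\begin{equation}\label{sum}
m(0)=\sum_{y\in S}\tilde m(y)\ge4\e_0 .
\end{equation}

Suppose that $\Psi_n$ is bounded in $L^4$. Since $\tilde q_n\to0$ in $L^2_{loc}(\R^2\setminus S)$, we have $\tilde P_n\to0$ in $L^1_{loc}$ and $\D\tilde\Psi_n\to0$ in $L^{4/3}_{loc}$ there. The first limit gives \eqref{sum}. By the second, a subsequence of $\tilde\Psi_n$ converges strongly in $L^4_{loc}(\R^2\setminus S)$ to a harmonic spinor in $L^4(\R^2)$. Such a spinor extends across $S$ and vanishes. Hence $\tilde\mu_\Psi$ is carried by $S$, and (c) follows.

It remains to prove (b) when $\tilde\mu_P$ is not carried by $S$. By Lemma \ref{Lalt}, $\tilde\mu_P(G)>0$ for $G=\R^2\setminus(S\cup\{0\})$. We show that in this situation
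\begin{equation}\label{hyp}
m(0)\ge2\pi(2+\alpha),
\end{equation}
which implies (b).

Write $\tilde\Psi_n=\Phi_n+H_n$ in $B_{1/\lambda_n}$, and let $\zeta_n=\tilde u_n+\log|H_n|^2$. By Lemma \ref{Ldec},
\[
\int|x|^{\alpha_n}e^{\zeta_n}\le C,\qquad\tilde q_n|\Phi_n|^2\to0\ \text{ in }L^1_{loc}(G).
\]
Since $\tilde\mu_P(G)>0$, we have $H_n\not\equiv0$ for large $n$, and no subsequence of $\zeta_n$ tends to $-\infty$ locally uniformly in $G$. The function $\log|H_n|^2$ is subharmonic, so $\Delta\zeta_n\ge-\tilde A_n$. Thus on each relatively compact subdomain of $G$, the functions $\zeta_n+|x|^2$ are subharmonic for large $n$. They are locally bounded above by the mean value inequality.

On a domain, a sequence of subharmonic functions that is locally bounded above either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{loc}$ \cite[Theorem 4.1.9]{Ho}. So we may assume $\zeta_n\to\zeta$ in $L^1_{loc}(G)$. By Fatou's lemma,
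\begin{equation}\label{fin}
\int_{\R^2}|x|^\alpha e^\zeta<\infty .
\end{equation}

Suppose that \eqref{hyp} fails. By \eqref{noneck} there is $R_0$ with $S\subset B_{R_0}$ and
\[
\tilde\mu_A(\R^2)-\tilde\mu_P(B_{R_0})<2\pi(2+\alpha).
\]
Denote circular means by brackets. For fixed $R>R_0$ and large $n$,
\[
s\frac d{ds}[\tilde u_n](s)=-\frac1{2\pi}\int_{B_s}(\tilde A_n-\tilde P_n)\ge-(2+\alpha),\qquad R_0\le s\le R .
\]
The mean $[\log|H_n|^2](s)$ is nondecreasing, because $H_n$ is harmonic in the whole disc. Hence $[\zeta_n](s)+(2+\alpha)\log s$ is nondecreasing on $[R_0,R]$. In the limit, $[\zeta](s)\ge-(2+\alpha)\log s-C$ for almost all large $s$. By Jensen's inequality this contradicts \eqref{fin}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
The bound on $P_n$ is \eqref{Sch2}. Pass to the subsequence of Lemma \ref{Lalt}. If $\Sigma=\emptyset$, its two alternatives give (i) and (ii). Otherwise, apply Proposition \ref{Pmain} at each $p\in\Sigma$, after recentering and dilating. Part (b) is the stated lower bound for $m(p)$. By Lemma \ref{Lrem} it excludes alternative (I). This proves (iii), with $\omega$ the density of $\mu_P$ outside $\Sigma$. Part (a) gives Theorem \ref{T2}.
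\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Write $\Psi_n=\Phi_n+H_n$ on a small disc about $p$. The harmonic spinors $H_n$ are bounded in $L^1$, hence locally bounded. So $\Psi_n$ is bounded in $L^4$ near $p$. Since $q_n\to0$ in $L^2_{loc}$ outside $\Sigma$, we get $\omega=0$ near $p$. Proposition \ref{Pmain}(c) gives the energy identity. In particular every $\Psi^j$ lies in $L^4$, so Proposition \ref{Pbub}(a) applies to every bubble. Therefore $m(p)=\sum_jd^j$ equals $4\pi L$ or $4\pi L+4\pi\alpha(p)$.
\end{proof}

\section{Special solutions and sharpness}\label{S7}

In this section $V=W=1$, and we may take $r=1$.

\begin{proof}[Proof of Theorem \ref{T4}(a)]
Fix an integer $k\ge0$ and a sign, with $k\ge1$ if the sign is negative. By interpolation, choose a polynomial $G$ such that
\[
\frac{e^{G(z)}\,dz}{z(z-1)\cdots(z-k)}
\]
has residue $\pm(1+\alpha)$ at $0$ and residue $1$ at $1,\dots,k$. Let $f$ be the exponential of a primitive of this form. Then $f$ is $z^{\pm(1+\alpha)}(z-1)\cdots(z-k)$ times an entire function without zeros, and $f'\ne0$ outside $0$. Liouville's formula
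\[
|z|^{2\alpha}e^{2u_\lambda}=\frac{2\lambda^2|f'|^2}{(1+\lambda^2|f|^2)^2}
\]
defines a continuous single-valued function $u_\lambda$, and $(u_\lambda,0)$ solves \eqref{sys} in $\R^2$.

As $\lambda\to\infty$, $u_\lambda\to-\infty$ locally uniformly away from the zeros of $|f|$. Computing the flux of $u_\lambda$ through $\partial B_{k+1}$, we see that $\int_{B_{k+1}}A$ tends to $4\pi(k+1+\alpha)$ for the positive sign and to $4\pi k$ for the negative sign. Let $u_n(x)=u_{\lambda_n}(nx)+(1+\alpha)\log n$, where $\lambda_n\to\infty$ so fast that $u_n\le-n$ on $\{(k+1)/n\le|x|\le1\}$. This sequence has the required blow-up value.
\end{proof}

For the remaining examples we take $w=w(t)$, $\hat h=\xi(t)e^{i\vartheta/2}$ and $\hat g=-\eta(t)e^{-i\vartheta/2}$, with $\xi,\eta$ real. Put $X=e^{-t/2}\xi$ and $Y=e^{t/2}\eta$, so that $h=X$ and $g=-Y/z$. With $Q=e^w$ and $N=e^tX^2+e^{-t}Y^2$, the system \eqref{cyl} becomes
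\begin{equation}\label{ode}
X'=-e^{-t}QY,\qquad Y'=e^tQX,\qquad w''=Q(N-2Q).
\end{equation}
Its conserved quantity is $\Pi=\pi\big((w')^2+2Q^2-2QN+2XY\big)$.

\begin{rem}\label{sharp}
When $w-2t$, $X$ and $Y$ are bounded, the right sides of \eqref{ode} are $O(e^t)$ as $t\to-\infty$. For each $X_0\in\R$, contraction on a half-line therefore gives a solution with $(w-2t,w',X,Y)\to(0,2,X_0,1)$. For any $\alpha>-1$ this is a solution of finite area in a punctured disc, with $|x||\Psi|\to1$ and $\gamma=2\pi(\alpha-1)$. By \eqref{CPi}, $C(u,\Psi)=\gamma^2/4\pi+2\pi X_0$, which vanishes for one value of $X_0$. The singularity is not removable, although $\Psi\in L^\ell$ for every $\ell<2$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{T4}(b)]
Let $\alpha=0$. For $s>0$, Picard iteration in the variable $|x|$ gives a solution of the above form near $0$ with $u(0)=0$, $X\to\sqrt s$ and $Y=O(|x|^2)$. It depends continuously on $s$. Write $(\xi,\eta)=\sqrt N(\cos\varphi,\sin\varphi)$. Then
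\begin{equation}\label{polar}
N'=N\cos2\varphi,\qquad\varphi'=Q-\tfrac12\sin2\varphi,\qquad w''=Q(N-2Q).
\end{equation}
As $t\to-\infty$ we have $Q\sim e^t$, $N\sim se^t$, $w'\to1$ and $\varphi\to0^+$. Hence
\begin{equation}\label{cons}
(w')^2=1+2Q(N-Q)-N\sin2\varphi .
\end{equation}
Since $|N'|\le N$ and $-2Q^2\le w''\le N^2/8$, the solution exists for all $t$.

We show that for large $s$ it is a bubble, and that $d=d(s)$ is continuous and tends to $\infty$. Fix $\e=10^{-3}$. Below, $o(1)$ refers to $s\to\infty$.

\medskip\noindent\textbf{Step 1: the initial rise.}
Let $t_0$ be the first time at which $Q=\e$ or $N=2Q$. Up to this time $w'\ge1$. So $t_0$ is finite, $\int_{-\infty}^tQ\le Q(t)$, $0\le\varphi\le Q$, and $N$ increases. Put $J=N(t_0)$. Then $w'-1\le JQ$, and
\[
\big(\log(N/Q)\big)'=\cos2\varphi-w'\ge-2Q^2-JQ .
\]
Integration gives $\log(J/Q(t_0))\ge\log s-1-\e J$. For large $s$ this excludes $J=2Q(t_0)$. Hence $Q(t_0)=\e$ and $J\to\infty$. By \eqref{cons}, $1\le w'(t_0)\le C\sqrt J$.

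\medskip\noindent\textbf{Step 2: two oscillations.}
Use $\tau=\int_{t_0}^tQ\,dt$ as variable and set $F=Q/J$. Then
\[
F_\tau=w'/J,\qquad F_{\tau\tau}+2F=N/J .
\]
Let $\tau_*=\sqrt2\,\pi$. Let $t_1>t_0$ be the first time at which
\[
Q=\e,\qquad\text{or}\qquad t-t_0=J^{-1/4},\qquad\text{or}\qquad\tau=2\tau_*+\e .
\]
On $[t_0,t_1]$, \eqref{polar} gives
\begin{equation}\label{approx}
N=(1+o(1))J,\quad|\varphi-\tau|\le\e+o(1),\quad F=\tfrac12(1-\cos\sqrt2\tau)+o(1)\ \text{ in }C^2 .
\end{equation}
For $j=0,1,2$, let $U_j$ be the part of the range of $\tau$ where $|\tau-j\tau_*|\le\e$. Outside these intervals $F\ge c>0$. On $U_j$ we have $F_{\tau\tau}\ge\frac12$ and $F\ge\e/J$. Thus $F\ge\e/J+\frac14(\tau-\tau_j)^2$ there, where $\tau_j$ minimizes $F$ on $U_j$. Consequently
\[
t_1-t_0=\int\frac{d\tau}{JF}=O(J^{-1/2}),
\]
and the second stopping condition does not occur.

We have $\sin2\tau_*=0.513\ldots$ and $\sin4\tau_*=-0.881\ldots$. By \eqref{approx}, $\sin2\varphi\ge\frac12$ on $U_1$ and $\sin2\varphi\le-\frac12$ on $U_2$. On $U_0$ the function $F$ is strictly increasing. On $U_1$, \eqref{cons} gives $2QN\ge N/2-1$, so $Q>\e$. The solution therefore reaches $\tau=2\tau_*-\e$, where $w'<0$ by \eqref{approx}.

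On $U_2$ we have $Q\le N$, and \eqref{cons} gives $(w')^2\ge N/2$. Hence $w'$ stays negative. Since \eqref{approx} would give $w'>0$ at $\tau=2\tau_*+\e$, the third stopping condition does not occur either. We conclude that
\[
Q(t_1)=\e,\qquad N(t_1)\le2J,\qquad w'(t_1)\le-\tfrac12\sqrt J .
\]

\medskip\noindent\textbf{Step 3: decay.}
Keep $t_1$ and $J$ fixed. For all parameters in a neighborhood of $s$, the solution satisfies $Q<2\e$, $N<3J$ and $w'<-\frac13\sqrt J$ at $t_1$. As long as $w'\le-\frac14\sqrt J$, we have
\begin{equation}\label{tail}
Q\le2\e e^{-\frac14\sqrt J(t-t_1)},\qquad QN\le6\e Je^{-(\frac14\sqrt J-1)(t-t_1)} .
\end{equation}
Since $w''\le QN$, this gives $w'\le(-\frac13+30\e)\sqrt J<-\frac14\sqrt J$. So \eqref{tail} holds for all $t\ge t_1$, and the solution has finite area. As \eqref{tail} is uniform in the neighborhood, the function
\[
d(s)=2\pi\big(1-w'(+\infty)\big)
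\]
is continuous. It satisfies $d(s)\ge\frac\pi2\sqrt J\to\infty$, so it takes every sufficiently large value.

Finally, put $u_n(x)=u(nx)+\log n$ and $\Psi_n(x)=\sqrt n\,\Psi(nx)$. This sequence satisfies \eqref{area}, and has $\Sigma=\{0\}$ and $m(0)=d(s)$.
\end{proof}

\end{document}
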